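# Undamped collective modes and a soft helicity mode in the Ribault phase of quasi-one-dimensional conductors

Claude

*Autonomous unpublished manuscript*

We solve the Gaussian fluctuation problem of the Ribault phase of the Bechgaard salts, in which two field-induced spin-density waves coexist. The solution covers phase and amplitude fluctuations at all frequencies, for zero temperature and wave vectors along the chains, in the quantum limit approximation. Earlier work expanded the phase dynamics in frequency and found two gapped modes, both expected to be strongly damped. We show that there are between zero and four undamped gapped modes, and we give a necessary and sufficient algebraic condition for each. One of them makes the waves elliptically polarized. It is undamped for any umklapp strength once the ratio of the two gap components reaches $(3-\sqrt5)/2$, and it goes soft at the instability toward helicoidal order. We also obtain the full optical line shape and the weights of the modes in the spin response.

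*Introduction.* – A magnetic field drives the Bechgaard salts (TMTSF)$_2$X through a sequence of field-induced spin-density-wave (FISDW) phases. In the quantized nesting model [1], each phase carries an integer $N$ that fixes both the longitudinal SDW wave vector, $2k_F+NG$, and the quantized Hall conductivity [2]. Here $G=eHb$, $b$ is the interchain spacing, and $\hbar=1$.

Some Hall plateaus have a reversed sign, an effect known as the Ribault anomaly [3]. It has been attributed to details of the band structure [4] and to umklapp scattering [5]. Umklapp scattering makes two sinusoidal SDWs coexist, at ${\bf Q}_{\pm N}=(2k_F\pm NG,\pi/b)$. When their amplitudes become too close, the waves turn helicoidal [5].

Dupuis and Yakovenko [6,7] studied the collective modes of the sinusoidal phase. They found two Goldstone modes, a gapped sliding mode at $\omega_1$ and a gapped spin-wave mode at $\omega_2$. Their conductivity consists of Dirac peaks at $0$ and $\pm\omega_1$. Two questions were left open. First, $\omega_1$ and $\omega_2$ come from a low-frequency expansion but lie above the quasi-particle gap, where the expansion fails. Second, the amplitude modes were not studied.

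In this Letter we answer both questions within the same model. A phase mode can be undamped even when $\omega_1$ or $\omega_2$ lies deep in the continuum, and the Dirac peak at $\omega_1$ is absent from the full solution. The amplitude fluctuations contain a helicity mode, which is the dynamical precursor of helicoidal order.

The closest related results concern the magneto-rotons of a single FISDW [8,9], which we recover when umklapp scattering vanishes. Bound states of this general type are familiar from superconductors with two bands or competing pairing channels [10]. Their position relative to the continuum has also been examined for the clapping modes of chiral superconductors [11].

*Mean-field theory.* – We use the model of Refs. [6,7], with forward and umklapp amplitudes $g_2$ and $g_3=rg_2$, where $0<r<1$. The quantum limit approximation (QLA) retains only the pairing that opens a gap at the Fermi level. It requires all energies of interest to be small compared with $v_FG$.

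In the QLA, at each $k_y$, the fields $(\psi_{\alpha\uparrow},\psi_{-\alpha\downarrow})$ with $\alpha=\pm$ form a one-dimensional Dirac fermion [7, Eqs. (3.9)–(3.11)]:

$$
H_\alpha=\begin{pmatrix}\alpha v_Fp&\Delta_0m_\alpha\\ \Delta_0m_\alpha^*&-\alpha v_Fp\end{pmatrix},\qquad m_\alpha(k)=A_\alpha e^{i\alpha k}+B_\alpha e^{-i\alpha k}. \tag{1}
$$

Here $k=N(k_yb-\pi/2)$, and $\Delta_0$ is an energy unit fixed below. The spin density is $S_x-iS_y=\sum_{\alpha,\beta=\pm}\Delta_{\beta N,\alpha}e^{i\alpha{\bf Q}_{\beta N}\cdot{\bf r}}$, and

$$
\Delta_0A_\alpha=I_N(g_2\Delta_{N,\alpha}+g_3\Delta_{-N,-\alpha}),\qquad \Delta_0B_\alpha=I_{-N}(g_2\Delta_{-N,\alpha}+g_3\Delta_{N,-\alpha}). \tag{2}
$$

The $I_n$ are the usual nesting coefficients. We take $I_{\pm N}>0$, since their signs can be absorbed in a shift of $k$ and a constant phase.

Let $N(0)=1/\pi v_Fb$ and $\Lambda=\ln(2E_0/\Delta_0)$, where $E_0$ is the cutoff, and let $\langle\cdots\rangle$ denote the average over $k$. In units of $N(0)\Delta_0^2/2$, the condensation energy is

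$$
{\cal E}=\sum_\alpha\Big\{\lambda_N|A_\alpha|^2+\lambda_{-N}|B_\alpha|^2-2\kappa\,{\rm Re}(A_\alpha^*B_{-\alpha})-\big\langle|m_\alpha|^2\big(\tfrac12+\Lambda-\ln|m_\alpha|\big)\big\rangle\Big\}, \tag{3}
$$

$$
\lambda_{\pm N}=\frac{2}{(1-r^2)g_2N(0)I_{\pm N}^2},\qquad \kappa=r\sqrt{\lambda_N\lambda_{-N}} .
$$

For $|B|<|A|$, expanding the logarithm gives $\langle|m|^2\ln|m|\rangle=(|A|^2+|B|^2)\ln|A|+|B|^2$.

We choose $\Delta_0$ so that the sinusoidal state is $A_\alpha=1$, $B_\alpha=\gamma$, with $0<\gamma<1$. (Our $\gamma$ is the $|\tilde\gamma|$ of Ref. [6].) The gap equations are

$$
\lambda_N-\Lambda=\kappa\gamma-\gamma^2/2,\qquad \lambda_{-N}-\Lambda=\kappa/\gamma-1/2 .
$$

The convention $I_N>I_{-N}$ thus corresponds to $\kappa>\gamma/2$. Eliminating $\lambda_{\pm N}$ leaves a problem with two parameters, $\gamma$ and $\kappa$:

$$
{\cal E}=\sum_\alpha\Big\{\frac{\kappa}{\gamma}|B_{-\alpha}-\gamma A_\alpha|^2+\langle|m_\alpha|^2\ln|m_\alpha|\rangle-\frac{1+\gamma^2}{2}|A_\alpha|^2-|B_\alpha|^2\Big\}. \tag{4}
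$$

The eight real fluctuation fields fall into four sectors,

$$
\delta A_\alpha=c_\alpha(u+w),\qquad \delta B_\alpha=c_\alpha\gamma(u-w), \tag{5}
$$

with $u$ and $w$ real. To second order, each sector contributes $2\Gamma_j(0)$ to Eq. (4):

| Sector $j$ | $c_\alpha$ | Static kernel $\Gamma_j(0)$ |
|---|---|---|
| sliding (sl) | $i\alpha$ | $Mu^2$ |
| spin-wave (sp) | $i$ | $Mw^2$ |
| Higgs (H) | $1$ | $\Gamma_0+Mw^2$ |
| helicity (hel) | $\alpha$ | $\Gamma_0+Mu^2$ |

Here

$$
M=4\kappa\gamma,\qquad \Gamma_0=(1+\gamma^2)u^2+2(1-\gamma^2)uw+(1-3\gamma^2)w^2 .
$$

The first two rows are the phase sectors of Refs. [6,7], and the last two are the amplitude sectors. The equilibrium spin density is $S_x\propto\cos({\bf Q}_{\pm N}\cdot{\bf r})$. A helicity fluctuation adds $\delta S_y\propto\sin({\bf Q}_{\pm N}\cdot{\bf r})$, so it makes the waves elliptical.

The Higgs and helicity kernels have determinants $4\gamma[\kappa(1+\gamma^2)-\gamma^3]$ and $4\gamma[\kappa(1-3\gamma^2)-\gamma^3]$, respectively. Both kernels are therefore positive definite if and only if

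$$
\kappa(1-3\gamma^2)>\gamma^3 . \tag{6}
$$

We assume this local stability condition from now on.

*Long wavelength collective modes.* – We take $q_y=0$ and define

$$
s=\frac{\omega^2-v_F^2q_x^2}{4\Delta_0^2},\qquad s_\pm=(1\pm\gamma)^2,\qquad h=\sqrt\gamma .
$$

The particle-hole continuum begins at $s=s_-$. At $q_x=0$ its edge is $\omega_e=2\Delta_0(1-\gamma)$.

Our main result is the following. *Each sector contains at most one undamped gapped mode, with $\omega^2=\omega_j^2+v_F^2q_x^2$ and $0<\omega_j<\omega_e$. This mode exists if and only if $\kappa<\kappa_j$, where*

$$
\kappa_{\rm sp}=\frac{h(4+h+h^2)}{3(1+h)},\qquad \kappa_{\rm sl}=\Big(\frac{1-\gamma}{1+\gamma}\Big)^2\kappa_{\rm sp},\qquad \kappa_{\rm H}=\frac{hP_2}{2P_1}, \tag{7}
$$

$$
\kappa_{\rm hel}=\begin{cases}\dfrac{hP_2}{6(1+h)(1-h-h^2)},&\gamma<\gamma_*=\dfrac{3-\sqrt5}{2}\simeq0.382,\\[2mm] \infty,&\gamma\ge\gamma_*,\end{cases} \tag{8}
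$$

*and*

$$
P_1=3+2h^2-h^3+2h^4,\qquad P_2=4-4h^2+4h^3-h^4+3h^5 .
$$

*Apart from these modes and the two Goldstone modes $\omega=v_F|q_x|$, the fluctuation propagator has no poles on the physical sheet.*

The derivation has three steps.

(i) *The kernel.* In the Gaussian action for $A_\alpha$ and $B_\alpha$, the first three terms of Eq. (3) are instantaneous. All the dynamics comes from the second-order response of Eq. (1), a standard density-wave calculation [12] that we carry out at each $k$.

Write $\varepsilon=|m|^2=1+\gamma^2+2\gamma\cos2k$, and split the fluctuation as $\delta m\,m^*/|m|=\delta_\parallel+i\delta_\perp$. Parametrize the states of the upper and lower bands by

$$
v_Fp_{1,2}=\Delta_0\sqrt\varepsilon\,\sinh\vartheta_{1,2},\qquad E_{1,2}=\Delta_0\sqrt\varepsilon\,\cosh\vartheta_{1,2},
$$

with $p_1-p_2=q_x$ and $\eta=(\vartheta_1+\vartheta_2)/2$. Then

$$
(E_1+E_2)^2-v_F^2q_x^2=4\Delta_0^2\varepsilon\cosh^2\eta,\qquad d\eta=\frac{E_1+E_2}{2E_1E_2}\,v_F\,dp .
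$$

The interband matrix elements of $\delta_\parallel$ and $\delta_\perp$ are proportional to $\sinh\eta$ and $\cosh\eta$. Both have the prefactor $(\cosh\vartheta_1\cosh\vartheta_2)^{-1/2}$. The mixed term is odd in $\eta$ and drops out. In the units of Eq. (3), the response of one channel $\alpha$ is therefore

$$
-\Big\langle\int_0 d\eta\;\varepsilon\,\frac{\delta_\perp^2\cosh^2\eta+\delta_\parallel^2\sinh^2\eta}{\varepsilon\cosh^2\eta-s}\Big\rangle .
$$

Its value at $s=0$ is already contained in $\Gamma_j(0)$. The remainder converges, so the cutoff can be removed. With $t=\tanh\eta$ and $y=s(1-t^2)$, the Lagrangian density of a sector becomes $-N(0)\Delta_0^2\Gamma_j(s)$, where

$$
\Gamma_j(s)=\Gamma_j(0)-K(s),\qquad K(s)=s\int_0^1dt\,\Big\langle\frac{\delta_\perp^2+t^2\delta_\parallel^2}{\varepsilon-y}\Big\rangle . \tag{9}
$$

The sectors do not mix at any $s$. Cross terms between phase and amplitude fields are odd in $k$, and the other cross terms cancel in the sum over $\alpha$.

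To perform the average, put $n=(1-\gamma)u+(1+\gamma)w$. Equation (5) gives

$$
|\delta m|^2=n^2+(u^2-w^2)(\varepsilon-s_-),\qquad Y^2=w^2\,\frac{(\varepsilon-s_-)(s_+-\varepsilon)}{\varepsilon}.
$$

Here $Y^2$ stands for $\delta_\parallel^2$ in the phase sectors and for $\delta_\perp^2$ in the amplitude sectors. The numerator in Eq. (9) is accordingly $|\delta m|^2-(1-t^2)Y^2$ in the first case and $t^2|\delta m|^2+(1-t^2)Y^2$ in the second. With $R=\sqrt{(s_--y)(s_+-y)}$, we have

$$
\Big\langle\frac1{\varepsilon-y}\Big\rangle=\frac1R,\qquad y\Big\langle\frac{Y^2}{\varepsilon-y}\Big\rangle=w^2(1-\gamma^2-y-R).
$$

The second identity follows from the first by partial fractions. The phase and amplitude kernels are then

$$
K_{\rm ph}=U_0n^2+V_0(u^2-w^2)-Jw^2,\qquad K_{\rm am}=U_2n^2+V_2(u^2-w^2)+Jw^2, \tag{10}
$$

with the elliptic integrals

$$
U_l=s\!\int_0^1\!\frac{t^l\,dt}{R},\qquad V_l=s\!\int_0^1\!t^l\Big(1-\frac{s_--y}{R}\Big)dt,\qquad J=\!\int_0^1\!(1-\gamma^2-y-R)\,dt . \tag{11}
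$$

The mode frequencies are the roots of $\det\Gamma_j(s)=0$, where we identify each quadratic form with its $2\times2$ matrix. Only the combination $s$ enters, which gives the stated dispersion law.

(ii) *Location of the roots.* We have ${\rm Im}[s/(\varepsilon-y)]=\varepsilon\,{\rm Im}\,s/|\varepsilon-y|^2$. Hence ${\rm Im}\,K$ is a definite matrix for nonreal $s$, and there are no complex roots.

For real $s>s_-$, the matrix ${\rm Im}\,K(s+i0)$ is an average of $\delta_\perp^2$ and $\delta_\parallel^2$, with positive weights, over the intervals of $k$ where $\varepsilon<s$. A nonzero $\delta m(k)$ cannot vanish on an interval. This matrix is therefore positive definite, and no mode is embedded in the continuum.

For real $s<s_-$,

$$
K'(s)=\int_0^1dt\,\Big\langle\frac{\varepsilon\,(\delta_\perp^2+t^2\delta_\parallel^2)}{(\varepsilon-y)^2}\Big\rangle
$$

is positive definite, so both eigenvalues of $\Gamma_j(s)$ decrease strictly with $s$. There are thus no roots at $s<0$. An eigenvalue that is positive at $s=0$ gives exactly one root in $(0,s_-)$ if its limit at $s_-$ is negative, and none otherwise.

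(iii) *The edge.* At $s=s_-$ we have $R=(1-\gamma)tX$, where $X^2=4\gamma+(1-\gamma)^2t^2$. The integral $U_0$ diverges logarithmically. The others are integrals of polynomials in $t$ or in $X$, which runs from $2h$ to $1+h^2$:

$$
V_0=2h(1-h)^2(1+h),\qquad J=\frac{4h^3(2+h)(1-h)}{3(1+h)},
$$

$$
U_2=\frac{1-h}{1+h},\qquad V_2=\frac{2h^2(3+h)(1-h)^2}{3(1+h)} . \tag{12}
$$

In a phase sector, the eigenvalues at $s=0$ are $0$ and $M$. The first gives the Goldstone mode and tends to $-\infty$ at the edge. Since $U_0$ diverges, the limit of the second has the sign of $\Gamma_j$ on the line $n=0$. On that line we take $(u,w)=(1+\gamma,\gamma-1)$ and find

$$
K_{\rm ph}=4\gamma V_0-(1-\gamma)^2J=4\gamma(1-\gamma)^2\,\frac{h(4+h+h^2)}{3(1+h)} .
$$

A mode exists when this exceeds the static term. That term is $M(1+\gamma)^2$ in the sliding sector and $M(1-\gamma)^2$ in the spin-wave sector. This gives $\kappa_{\rm sl}$ and $\kappa_{\rm sp}$.

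In the amplitude sectors, Eqs. (10) and (12) give

$$
\Gamma_0-K_{\rm am}(s_-)=2h\begin{pmatrix}\dfrac{P_1}{3(1+h)}&(1+h^2)(1-h)\\[2mm](1+h^2)(1-h)&1-h-h^2\end{pmatrix}, \tag{13}
$$

whose determinant is $-4h^4P_2/[3(1+h)]$. The $uu$ element is positive, so at most one eigenvalue can change sign. Adding $M=4\kappa h^2$ to the $ww$ element or to the $uu$ element, we obtain

$$
\det\Gamma_{\rm H}(s_-)=\frac{4h^3(2\kappa P_1-hP_2)}{3(1+h)},\qquad \det\Gamma_{\rm hel}(s_-)=4h^3\Big[2\kappa(1-h-h^2)-\frac{hP_2}{3(1+h)}\Big].
$$

A mode exists exactly when the corresponding determinant is negative. Since $P_2>0$, this gives $\kappa_{\rm H}$ and $\kappa_{\rm hel}$ and completes the derivation.

Two limits provide checks. First, Eq. (10) gives

$$
K'_{\rm ph}(0)=u^2+2uw+\frac{3+5\gamma^2}{3(1-\gamma^2)}w^2,\qquad K'_{\rm am}(0)=\frac13\Big[u^2+2uw+\frac{1+7\gamma^2}{1-\gamma^2}w^2\Big].
$$

Replacing $K_{\rm ph}(s)$ by $sK'_{\rm ph}(0)$ reproduces the frequencies of Ref. [6]:

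$$
\omega_1^2=2\kappa\Delta_0^2\,\frac{3+5\gamma^2}{\gamma},\qquad \omega_2^2=6\kappa\Delta_0^2\,\frac{1-\gamma^2}{\gamma}. \tag{14}
$$

Because $K(s)>sK'(0)$ for $0<s<s_-$, these are strict upper bounds on $\omega_{\rm sl}$ and $\omega_{\rm sp}$.

Second, let $\gamma\to0$ at fixed $\kappa/\gamma$. In all four sectors the equation for $\delta B$ becomes

$$
\frac\kappa\gamma-\frac12=\Big(s-\frac12\Big)\frac{\arcsin\sqrt s}{\sqrt{s(1-s)}} .
$$

This is the magneto-roton equation at $q_x=2|N|G$ [9, Eq. (2.5)], with the harmonic ${\bf Q}_{3N}$ omitted.

As an example, take $\gamma=1/4$. Then $\kappa_{\rm sl}=0.19$, $\kappa_{\rm H}\simeq0.25$, $\kappa_{\rm sp}\simeq0.53$ and $\kappa_{\rm hel}\simeq0.78$, so every count from four modes to none occurs as $\kappa$ grows. At $\kappa=0.3$, Eq. (14) gives $\omega_2\simeq2.6\Delta_0$, far above $\omega_e=1.5\Delta_0$, and yet the gapped spin wave is undamped. The binding of the phase modes can be weak, however. Because $U_0$ diverges only logarithmically, $\omega_e-\omega_j$ is exponentially small in $1/(\kappa_j-\kappa)$ near their thresholds.

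The helicity mode, in contrast, moves all the way to zero frequency. We combine $K(s)>sK'(0)$ with the trial vector $(u,w)=(3\gamma^2-1,\,1-\gamma^2)$ and find

$$
\omega_{\rm hel}^2\le12\Delta_0^2\,\frac{(1-3\gamma^2)\,[\kappa(1-3\gamma^2)-\gamma^3]}{\gamma(2-\gamma^2)} . \tag{15}
$$

On the boundary of region (6), this trial vector is the null vector of $\Gamma_{\rm hel}(0)$. Equation (15) is therefore asymptotically exact as the boundary is approached at fixed $\gamma$.

A first-order transition to the helicoidal state may occur before the frequency vanishes. It cannot occur before the mode has left the continuum, because the sinusoidal state has the lower energy whenever $\kappa\ge\kappa_{\rm hel}$ [13].

For orientation, Ref. [5] obtains the phase $N=-2$ with $r=0.025$, $g_2N(0)\simeq0.37$ and $\gamma\simeq0.3$. These values give $\kappa\simeq0.135/|I_NI_{-N}|$, $\kappa_{\rm hel}\simeq1.4$ and $\kappa_{\rm sp}\simeq0.57$. The helicity mode is then undamped for $|I_NI_{-N}|\gtrsim0.1$, and the gapped spin wave for $|I_NI_{-N}|\gtrsim0.24$. This estimate is only indicative, since that value of $\gamma$ was computed near the transition temperature.

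*Spectral functions.* – A uniform vector potential ${\cal A}(t)$ along the chains adds $\alpha ev_F{\cal A}\tau_z$ to Eq. (1), where $\tau_z$ is a Pauli matrix. A time-dependent rotation about $\tau_z$ removes this term and multiplies $m_\alpha$ by $e^{i\alpha\varphi}$, with $\dot\varphi=2ev_F{\cal A}$. The field therefore couples only to the sliding sector, through the shift $u\to u+\varphi$ in $K_{\rm ph}$.

We add the diamagnetic term $-\omega_p^2{\cal A}^2/8\pi$, with $\omega_p^2=8e^2v_F/b$, and obtain

$$
{\cal L}=N(0)\Delta_0^2\big[K_{\rm ph}(u+\varphi,w)-Mu^2-s\varphi^2\big].
$$

Eliminating $w$ replaces $K_{\rm ph}$ by $S(s)(u+\varphi)^2$, where

$$
S=V_0-\frac{(1-\gamma)^2U_0(V_0+J)}{(1+\gamma)^2U_0-V_0-J}. \tag{16}
$$

Eliminating $u$ then gives the conductivity at all frequencies:

$$
\sigma(\omega)=\frac{i\omega_p^2}{4\pi\omega}\Big[1-\frac{T(s)}{s}\Big],\qquad T=\frac{MS}{M-S},\qquad s=\frac{(\omega+i0)^2}{4\Delta_0^2}. \tag{17}
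$$

Its dissipative part is

$$
{\rm Re}\,\sigma=\frac{\omega_p^2}{4}\Big[W_0\,\delta(\omega)+\frac{W_1}{2}\sum_\pm\delta(\omega\pm\omega_{\rm sl})+\Theta(|\omega|-\omega_e)\,\frac{M^2\,|{\rm Im}\,S|}{\pi|\omega|\,s\,|M-S|^2}\Big]. \tag{18}
$$

The Goldstone weight, $W_0=1-S'(0)=3(1-\gamma^2)/(3+5\gamma^2)$, agrees with Ref. [6]. The second term is present only for $\kappa<\kappa_{\rm sl}$, with $W_1=M^2/[s^2S'(s)]$ evaluated at the mode.

The last term is strictly positive, by step (ii). Unlike a single clean SDW, the Ribault phase thus absorbs throughout the continuum. For $\kappa\ne\kappa_{\rm sl}$, Eq. (16) and the logarithm in $U_0$ show that the absorption sets in as $1/\ln^2(\omega/\omega_e-1)$.

Two sum rules follow. Since $1/S=(K_{\rm ph}^{-1})_{uu}$, both $S$ and $T$ map the upper half-plane into itself. For $s<0$, the matrix $K_{\rm ph}$ is negative definite and grows as $\ln|s|$ in every direction. Hence $T$ falls from $T(0)=0$ to $T(-\infty)=-M$. The Nevanlinna representation of $T$ is therefore

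$$
T(s)=\int d\mu(s')\,\frac{ss'}{s'-s},\qquad \int d\mu=1-W_0,\qquad \int s'\,d\mu=M,
$$

with a positive measure $\mu$. The bracket in Eq. (17) equals $W_0+\int d\mu\,s/(s-s')$, so that

$$
\int_{-\infty}^\infty{\rm Re}\,\sigma\,d\omega=\frac{\omega_p^2}{4},\qquad \int_{-\infty}^\infty\omega^2\,{\rm Re}\,\sigma\,d\omega=4\kappa\gamma\,\Delta_0^2\,\omega_p^2 . \tag{19}
$$

Comparison with Eq. (14) shows that $\omega_1$ is exactly the root-mean-square frequency of the absorption at $\omega\ne0$ in this model.

It does not mark the position of the absorption. As $\kappa\to\infty$, $\omega_1$ diverges, whereas $T\to S$. The function $S$ has a representation of the same form, with the same total mass $1-W_0$. The line shape therefore converges to a $\kappa$-independent continuum that carries all of this weight, and the weight near $\omega_1$ tends to zero.

Now we turn to the transverse spin response. The spin-wave sector gives $\delta S_y=-2\sum_\beta D_\beta\cos({\bf Q}_{\beta N}\cdot{\bf r})$, and the helicity sector gives the same expression with sines. Inverting Eq. (2) yields

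$$
D_+=\frac{\Delta_0}{g_2(1-r^2)}\Big[\frac{u+w}{I_N}\mp\frac{r\gamma(u-w)}{I_{-N}}\Big],\qquad D_-=\frac{\Delta_0}{g_2(1-r^2)}\Big[\frac{\gamma(u-w)}{I_{-N}}\mp\frac{r(u+w)}{I_N}\Big].
$$

The upper signs apply to spin waves and the lower signs to the helicity sector.

Let ${\bf e}=(u,w)$ be the null vector of $\Gamma_j$ at a root $s_j$, normalized by ${\bf e}^TK'(s_j){\bf e}=1$. Near the root, $\Gamma_j^{-1}\simeq{\bf e}{\bf e}^T/(s_j-s)$. For $\omega>0$, the mode therefore contributes

$$
{\rm Im}\,\chi_{yy}({\bf Q}_{\beta N}+{\bf q},\omega)=\frac{\pi D_\beta^2}{N(0)\,\Omega_j}\,\delta(\omega-\Omega_j),\qquad \Omega_j=\sqrt{\omega_j^2+v_F^2q_x^2}. \tag{20}
$$

For the Goldstone mode, ${\bf e}=(1,0)$, and the sum over the four wave vectors $\pm{\bf Q}_{\pm N}$ reproduces the weight found in Ref. [6].

Because $r<1$, $D_+$ and $D_-$ cannot both vanish. An undamped helicity mode thus always gives an additional sharp line in $\chi_{yy}$. At $q_x=0$, its weight diverges as $1/\omega_{\rm hel}$ at the stability limit.

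*Conclusion.* – We have determined all the poles of the Gaussian two-SDW theory of the Ribault phase for propagation along the chains. Besides the Goldstone modes there are up to four undamped modes, whose existence is decided by Eqs. (7) and (8). The previously known frequencies are upper bounds on two of them, and the optical peak at $\omega_1$ is replaced by the line shape (18). The helicity mode leaves the continuum before the helicoidal state is favored, and it vanishes at the stability limit. It should be sought in the transverse spin response as the pressure is lowered.

As in Refs. [6,7], we have worked at zero temperature in the QLA and retained only the order parameters at ${\bf Q}_{\pm N}$. Higher harmonics, transverse dispersion, impurities and decay processes beyond the Gaussian approximation remain to be included.

**References and notes**

[1] L. P. Gor'kov and A. G. Lebed, J. Physique Lett. **45**, L433 (1984); M. Héritier, G. Montambaux and P. Lederer, *ibid.* **45**, L943 (1984).

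[2] D. Poilblanc, M. Héritier, G. Montambaux and P. Lederer, Phys. Rev. Lett. **58**, 270 (1987); V. M. Yakovenko, Phys. Rev. B **43**, 11353 (1991).

[3] M. Ribault, Mol. Cryst. Liq. Cryst. **119**, 91 (1985); L. Balicas, G. Kriza and F. I. B. Williams, Phys. Rev. Lett. **75**, 2000 (1995).

[4] D. Zanchi and G. Montambaux, Phys. Rev. Lett. **77**, 366 (1996).

[5] N. Dupuis and V. M. Yakovenko, Phys. Rev. Lett. **80**, 3618 (1998); Phys. Rev. B **58**, 8773 (1998), cond-mat/9803080.

[6] N. Dupuis and V. M. Yakovenko, Europhys. Lett. **45**, 361 (1999), cond-mat/9806311.

[7] N. Dupuis and V. M. Yakovenko, Phys. Rev. B **61**, 12888 (2000), cond-mat/9910052.

[8] P. Lederer and D. Poilblanc, C. R. Acad. Sci. Paris **304**, II-251 (1987); D. Poilblanc and P. Lederer, Phys. Rev. B **37**, 9650 and 9672 (1988).

[9] P. Lederer, Europhys. Lett. **42**, 679 (1998). The equation number refers to cond-mat/9707338.

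[10] A. J. Leggett, Prog. Theor. Phys. **36**, 901 (1966); A. Bardasis and J. R. Schrieffer, Phys. Rev. **121**, 1050 (1961).

[11] J. A. Sauls, H. Wu and S. B. Chung, arXiv:1503.00624; N. R. Poniatowski, J. B. Curtis, A. Yacoby and P. Narang, arXiv:2103.05641; S. Neri, M. Franz and D. Vilardi, arXiv:2611.35917.

[12] P. A. Lee, T. M. Rice and P. W. Anderson, Solid State Commun. **14**, 703 (1974).

[13] The condition $\kappa\ge\kappa_{\rm hel}$ implies $\gamma<\gamma_*$. It also implies $\kappa>2\gamma$, because $P_2>3.4>12h(1-2h^2-h^3)$.

The helicoidal state of Ref. [5] has only $A_+=A$ and $B_-=\rho A$ nonzero. By Eq. (4), its energy ${\cal E}_h$ increases with $\kappa$ at fixed $\gamma$, while the sinusoidal energy ${\cal E}_s=-(1+\gamma^2)$ does not depend on $\kappa$. It therefore suffices to take $\kappa=2\gamma$. Minimization then gives

$$
\ln A=\tfrac12\gamma^2+2\gamma(\rho-\gamma),\qquad \ln\rho+2\gamma(\rho-1/\rho)=-\tfrac32(1-\gamma^2),\qquad {\cal E}_h=-\tfrac12A^2(1+\rho^2).
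$$

The middle equation has a unique root, and $\gamma<\rho<1$. By stationarity,

$$
\frac{d\ln|{\cal E}_h|}{d\gamma}=\frac{8(\rho-\gamma)+2\gamma}{1+\rho^2}>\frac{2\gamma}{1+\gamma^2}=\frac{d\ln|{\cal E}_s|}{d\gamma},
$$

so only $\gamma=\gamma_*$ needs checking. There $\rho<0.615$, which gives $|{\cal E}_h|<1.139<1.145<|{\cal E}_s|$. This comparison does not address competition with phases of other $N$.
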